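\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\bG{\bar{\Gamma}}
\def\bS{\bar{\Sigma}}
\def\bV{\bar{V}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Existence of localizing solutions in plasticity\\ via a shooting argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Tzavaras described the onset of shear bands in a viscoplastic material by
focusing self-similar solutions. These correspond to a heteroclinic orbit of a
three-dimensional system, which they obtained for small rate sensitivity $n$ from
geometric singular perturbation theory and the Poincar\'e--Bendixson theorem. We give
a short proof that uses neither. Two trapping regions and the connectedness of an
interval produce an orbit that stays in a slab, and one monotone quantity drives this
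orbit to the required equilibrium. The argument is carried out at fixed $n$. It covers
all admissible parameters with $n\le\frac12$, and it determines exactly when the orbit
exists for larger $n$.
\end{abstract}

\section{Introduction}
This note concerns the hyperbolic-parabolic system
\begin{equation}\label{eq:pde}
 \gamma_t=v_x,\qquad v_t=\big(\gamma^{-m}v_x^n\big)_x,\qquad x\in\mathbb R,\ t>0,
\end{equation}
for the plastic strain $\gamma$ and the velocity $v$ of a sheared viscoplastic
material. The exponent $m>0$ measures strain softening, and $n>0$ measures rate
sensitivity. The competition of these two effects is a classical explanation for
shear bands \cite{ZH}. Uniform shear is stable for $n>m$ and linearly unstable for
$n<m$; see \cite{Tz}. In the unstable range, localization is exhibited by solutions
\begin{equation}\label{eq:ansatz}
 \gamma=(1+t)^a\,\bG(\xi),\qquad v=(1+t)^b\,\bV(\xi),\qquad \xi=(1+t)^\lambda x,
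\end{equation}
with $\lambda>0$, whose profiles contract toward $x=0$.

Focusing solutions were introduced by Katsaounis, Olivier and Tzavaras \cite{KOT} for
a fluid model that reduces to a planar system. For \eqref{eq:pde} the profiles
correspond to a heteroclinic orbit in three dimensions. That orbit was computed
numerically for $m=1$ in \cite{KLT}, and Lee and Tzavaras \cite[Theorem~1]{LT} proved
that it exists when $n$ is small, depending on $\lambda$ and $m$. They construct a
normally hyperbolic manifold at $n=0$ and continue it to $n>0$ by Fenichel's theory
\cite{Fe}. They then show that the equilibria and a positively invariant triangle
survive on the perturbed manifold, and conclude by the Poincar\'e--Bendixson theorem.
The later constructions for adiabatic shear \cite{LKT} and for a
diffusion-relaxation system \cite{AKT} also use singular perturbation theory and
small $n$. We know of no proof by another method.

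Our aim is to show that the reduction to a surface is unnecessary. The global
analysis can be based on two identities, \eqref{eq:sdot} and \eqref{eq:H} below. The
first shows that an orbit which leaves a certain slab never returns. The second
shows that an orbit which stays in the slab converges to the desired equilibrium. A
one-parameter shooting then gives the connection. Besides basic facts on ordinary
differential equations, we use only the unstable manifold theorem at one hyperbolic
equilibrium. No limit $n\to0$ is taken, the target equilibrium is never linearized,
and the case $m=1$ needs no separate attention. The result, Theorem~\ref{thm:main},
contains that of \cite{LT} with an explicit range of $n$.

The dynamical system and the choice of the orbit are due to \cite{KLT,LT}. The sign
condition in Lemma~\ref{lem:trap} is a three-dimensional counterpart of the one that
makes the triangle of \cite{LT} invariant. Shooting between two open sets is a
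classical device \cite{Wa,HM}; see \cite{IM} for a recent application to
self-similar profiles in which one also shoots along an unstable manifold.

Section~\ref{sec:fss} sets up the dynamical system. Section~\ref{sec:dyn} contains
three lemmas, which are combined in Section~\ref{sec:proof} to prove the theorem.
Section~\ref{sec:sol} returns to \eqref{eq:pde}. The unstable manifold theorem is
stated in the appendix.

\section{Focusing Self-similar Solutions}\label{sec:fss}
As in \cite{LT}, the parameters $(\lambda,m,n)$ range over the set $\Lambda$ defined by
\begin{equation}\label{eq:Lambda}
 0<n<m\le1,\qquad 0<\lambda<\frac{(2-n)(m-n)}{1-m+n}.
\end{equation}
Put $k=m-n$ and
\[
 a=\frac{2-n+2\lambda}{1+k},\qquad b=\frac{1-m+(1-k)\lambda}{1+k},\qquad
 c=a-\frac{\lambda}{k},\qquad A=\frac{ka}{n\lambda}.
\]
The upper bound on $\lambda$ is equivalent to $c>0$. Hence, on $\Lambda$,
\begin{equation}\label{eq:const}
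 0<k<1,\qquad b>0,\qquad b+\lambda=a-1,\qquad 0<c<a,\qquad
 nA=1+\frac{kc}{\lambda}>1.
\end{equation}
The functions \eqref{eq:ansatz} solve \eqref{eq:pde} when
\begin{equation}\label{eq:profile}
 a\bG+\lambda\xi\bG_\xi=\bV_\xi,\qquad b\bV+\lambda\xi\bV_\xi=\bS_\xi,\qquad
 \bS=\bG^{-m}\bV_\xi^{\,n}.
\end{equation}
In the variables $p=\xi^2\bG/\bS$, $q=b\xi\bV/\bS$, $r=\bV_\xi/\bG$ and
$\eta=\log\xi$, these equations become the system studied in \cite{LT},
\begin{align*}
 \dot p&=p\Big(\frac1\lambda\Big(r-\frac{2-n}{1+k}\Big)-\frac{1-k}{1+k}+1-q-\lambda pr\Big),\\
 \dot q&=q(1-q-\lambda pr)+bpr,\\
 n\dot r&=r\Big(\frac k\lambda\Big(r-\frac{2-n}{1+k}\Big)+\frac{1-k}{1+k}-1+q+\lambda pr\Big),
\end{align*}
where the dot stands for $d/d\eta$. We abbreviate
\[
 s=q+\lambda pr,\qquad z=\frac{a-r}{\lambda}.
\]
Since $\frac1\lambda\big(r-\frac{2-n}{1+k}\big)=\frac2{1+k}-z$, the system reads
\begin{equation}\label{eq:P}\tag{P}
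 \dot p=p(2-z-s),\qquad \dot q=q(1-s)+bpr,\qquad n\dot r=r(s-kz).
\end{equation}
The problem is to connect the equilibria
\[
 M_0=(0,0,a),\qquad M_1=(0,1,c)
\]
by an orbit that leaves $M_0$ at the rate $e^{2\eta}$ in the direction
\[
 \vec X_{02}=\Big(1,\ ab,\ -\frac{\lambda a(a-1)}{k(1-2A^{-1})}\Big)
 =\Big(1,\ ab,\ -\frac{a^2(a-1)}{n(A-2)}\Big).
\]
This is the eigenvector so named in \cite{LT}. The condition on the departure from
$M_0$ makes the profiles regular at $\xi=0$.

\section{Analysis of the Dynamical System}\label{sec:dyn}
Throughout this section $(\lambda,m,n)\in\Lambda$ is fixed. The planes $p=0$ and
$r=0$ are invariant, and $\dot q\ge q(1-s)$ when $p,r\ge0$. Therefore
\[
 \Omega=\{p\ge0,\ q\ge0,\ r>0\}
\]
is positively invariant, meaning that a solution which starts there stays there for
as long as it exists. For the same reasons, so is the interior of $\Omega$.

\subsection{Two trapping regions}
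Let $\rho=\min\{1,c\}$, so that $0<\rho<a$, and define
\[
 \Omega_+=\Omega\cap\{r>a\},\qquad \Omega_-=\Omega\cap\{r<\rho,\ s<kz\}.
\]
These sets are disjoint and relatively open in $\Omega$. The inequality $s<kz$ just
says that $\dot r<0$.

\begin{lemma}\label{lem:trap}
The sets $\Omega_+$ and $\Omega_-$ are positively invariant.
\end{lemma}
\begin{proof}
In $\Omega_+$ we have $z<0\le s$, so $r$ increases and the orbit cannot leave.

For $\Omega_-$ we differentiate $s$. As $b+\lambda-\lambda z=r-1$,
\begin{equation}\label{eq:sdot}
 \dot s=q(1-s)+bpr+\lambda pr(2-z-s)+\lambda p\dot r
 =s(1-s)+pr(r-1)+\lambda p\dot r.
\end{equation}
In $\Omega_-$ the variable $r$ decreases. At a first exit time we would thus have
$r<\rho$, $s=kz$ and $\dot s-k\dot z\ge0$. But $s=kz$ gives $\dot r=\dot z=0$, and
$r<c$ gives $s=kz>1$. Since also $r<1$, \eqref{eq:sdot} yields
$\dot s-k\dot z=s(1-s)+pr(r-1)<0$, a contradiction.
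\end{proof}

\subsection{Behavior at $+\infty$}
\begin{lemma}\label{lem:plus}
Suppose that a solution of \eqref{eq:P} has $p(0)>0$, $q(0)>0$, and satisfies
$\rho\le r\le a$ on its maximal forward interval of existence. Then it exists for all
$\eta\ge0$ and tends to $M_1$ as $\eta\to\infty$.
\end{lemma}
\begin{proof}
The variable $q$ is bounded, because $\dot q=q(1-q)+pr(b-\lambda q)$ is negative for
$q>\max\{1,b/\lambda\}$. For $H=p^kq^{-1-k}r^{-n}$, the terms in $s$ and $z$ cancel
in the logarithmic derivative:
\begin{equation}\label{eq:H}
 \frac{\dot H}{H}=k(2-z-s)-(1+k)\Big(1-s+\frac{bpr}{q}\Big)-(s-kz)
 =-(1-k)-(1+k)\frac{bpr}{q}.
\end{equation}
Hence $p^k=Hq^{1+k}r^n\le Ce^{-(1-k)\eta}$ for $\eta\ge0$. The solution is bounded,
so it is global, and $p\to0$ because $k<1$.

Given $\delta\in(0,1)$, we now have $q(1-\delta-q)\le\dot q\le q(1-q)+\delta$ for
large $\eta$. As $q>0$, comparison gives
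$1-\delta\le\liminf q\le\limsup q\le1+\delta$. Thus $q\to1$, and so $s\to1$.

Finally, write the last equation of \eqref{eq:P} as
\[
 n\,\frac{\dot r}{r}=\frac k\lambda(r-c)+(s-1).
\]
Given $\delta>0$, choose $\eta_1$ with $|s-1|\le k\delta/(2\lambda)$ for
$\eta\ge\eta_1$. If $r\ge c+\delta$ at some such time, then
$n\dot r/r\ge k\delta/(2\lambda)$ from that time on, and $r\to\infty$. In the same
way, $r\le c-\delta$ would force $r\to0$. Both contradict $\rho\le r\le a$, so
$r\to c$.
\end{proof}

In terms of the profiles, $e^{(1-k)\eta}H=(b\bV)^{-1-k}$. So \eqref{eq:H} expresses
the fact that the velocity increases with $\xi$.

\subsection{Behavior at $-\infty$}
\begin{lemma}\label{lem:minus}
Let $A>2$. There is a continuous function $W>0$, defined near $(0,a)$, with the
following property. Whenever $(p_0,r_0)$ is close to $(0,a)$ and $p_0>0$, the
solution $\varphi=(p,q,r)$ of \eqref{eq:P} with
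$\varphi(0)=(p_0,\,p_0W(p_0,r_0),\,r_0)$ exists for all $\eta\le0$ and satisfies
\begin{equation}\label{eq:rate}
 e^{-2\eta}\big(\varphi(\eta)-M_0\big)\to\kappa\vec X_{02}
 \quad\text{as }\eta\to-\infty,\qquad\text{for some }\kappa>0.
\end{equation}
\end{lemma}
\begin{proof}
Substitute $q=pw$, so that $s=p(w+\lambda r)$. Every solution of the polynomial system
\[
 \dot p=p(2-z-s),\qquad n\dot r=r(s-kz),\qquad \dot w=w(z-1)+br
\]
gives a solution $(p,pw,r)$ of \eqref{eq:P}. The point $(p,r,w)=(0,a,ab)$ is an
equilibrium, with Jacobian matrix
\[
 \begin{pmatrix}2&0&0\\ a^2(a-1)/n&A&0\\ 0&b(1-a/\lambda)&-1\end{pmatrix}.
\]
It is hyperbolic, and its stable subspace is the $w$-axis. The unstable subspace is
complementary to this axis, so the unstable manifold (Theorem~\ref{thm:unstable}) is
locally a graph $w=W(p,r)$, with $W(0,a)=ab>0$.

Take a solution starting on this graph with $p_0>0$. As $\eta\to-\infty$ we have
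$w\to ab$, while $z$ and $s$ tend to zero exponentially. Therefore
\[
 e^{-2\eta}p=p_0\exp\int_\eta^0(z+s)\,d\tau\ \to\ \kappa\in(0,\infty),\qquad
 e^{-2\eta}q\to\kappa ab,\qquad e^{-2\eta}s\to\kappa a(a-1).
\]
For the third component put $y=a/r-1=\lambda z/r$. Then $\dot y=Ay-as/(nr)$, and
variation of constants gives
\[
 e^{-2\eta}y(\eta)=e^{(A-2)\eta}y(0)+\int_0^{-\eta}e^{-(A-2)\tau}g(\eta+\tau)\,d\tau,
 \qquad g(\eta)=\frac{a\,e^{-2\eta}s(\eta)}{n\,r(\eta)}.
\]
The function $g$ is bounded on $(-\infty,0]$ and tends to $\kappa a(a-1)/n$ at
$-\infty$. Since $A>2$, dominated convergence shows that
$e^{-2\eta}y\to\kappa a(a-1)/(n(A-2))$. As $r-a=-ry$, this proves \eqref{eq:rate}.
\end{proof}

\section{Existence of the heteroclinic orbit}\label{sec:proof}
\begin{theorem}\label{thm:main}
Let $(\lambda,m,n)\in\Lambda$ and $A>2$; the last condition always holds when
$n\le\frac12$. Then \eqref{eq:P} has a heteroclinic orbit $\varphi$ from $M_0$ to
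$M_1$ that satisfies \eqref{eq:rate}.

In particular, let $0<m\le1$ and $\lambda>0$ satisfy $\lambda(1-m)<2m$, and set
\[
 n_0(\lambda,m)=\min\Big\{\frac12,\ \frac{2m-\lambda(1-m)}{2+m+\lambda}\Big\}.
\]
Then for every $n\in(0,n_0)$ we have $(\lambda,m,n)\in\Lambda$, and such an orbit exists.
\end{theorem}

The second paragraph is Theorem~1 of \cite{LT} with an explicit $n_0$. There, the
hypothesis on $\lambda$ and $m$ is written as $(\lambda,m,0)\in\Lambda$.

\begin{proof}
\emph{Step 1. Shooting.}
Fix $\varepsilon\in(0,a-\rho)$ so small that Lemma~\ref{lem:minus} applies on the
closed disc of radius $\varepsilon$ about $(0,a)$. For $\theta\in[0,\pi]$, let
$\varphi_\theta$ be the solution of \eqref{eq:P} with
\[
 \varphi_\theta(0)=\big(p_0,\ p_0W(p_0,r_0),\ r_0\big)\in\Omega,\qquad
 p_0=\varepsilon\sin\theta,\quad r_0=a-\varepsilon\cos\theta.
\]
Let $I_\pm$ be the set of $\theta$ for which $\varphi_\theta(\eta)\in\Omega_\pm$ for
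some $\eta\ge0$. Both sets are relatively open in $[0,\pi]$ by continuous dependence
on the data. They are disjoint by Lemma~\ref{lem:trap}.

Clearly $\pi\in I_+$. The solution $\varphi_0$ stays on the $r$-axis, where $s=0$ and
$n\dot r=-kr(a-r)/\lambda$. Its $r$-component decreases to zero, so $0\in I_-$. Since
$[0,\pi]$ is connected, some $\theta\in(0,\pi)$ belongs to neither set. Put
$\varphi=\varphi_\theta$.

\smallskip
\emph{Step 2. The two limits.}
We have $p(0)>0$ and $q(0)>0$, so \eqref{eq:rate} holds by Lemma~\ref{lem:minus}.
For $\eta\ge0$ we have $r\le a$, because $\theta\notin I_+$. We also have $r\ge\rho$.
Indeed $r(0)>\rho$, so otherwise the mean value theorem would give a positive time at
which $r<\rho$ and $\dot r<0$, contrary to $\theta\notin I_-$. By
Lemma~\ref{lem:plus}, $\varphi(\eta)\to M_1$ as $\eta\to\infty$.

\smallskip
\emph{Step 3. The range of $n$.}
By \eqref{eq:const}, $A>1/n$, so $A>2$ when $n\le\frac12$. If $0<n<n_0$, then $n<m$ and
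\[
 (2-n)(m-n)-\lambda(1-m+n)=2m-\lambda(1-m)-n(2+m+\lambda)+n^2>0,
\]
so \eqref{eq:Lambda} holds.
\end{proof}

\begin{remark}\rm
The condition $A>2$ is also necessary. For $A=2$ the vector $\vec X_{02}$ is not
defined. For $A<2$ all its components are positive, so an orbit satisfying
\eqref{eq:rate} lies in $\Omega_+$ for very negative $\eta$. By Lemma~\ref{lem:trap}
it cannot tend to $M_1$.
\end{remark}

\section{The resulting family of focusing solutions}\label{sec:sol}
We finish by undoing the change of variables of \cite{LT}. Given the orbit of
Theorem~\ref{thm:main}, evaluate $p,q,r$ at $\eta=\log\xi$ and set
\[
 \bG=\big(\xi^{-2}pr^n\big)^{\frac1{1+k}},\qquad \bS=\frac{\xi^2\bG}{p},\qquad
 \bV=\frac{q\bS}{b\xi},\qquad \xi>0.
\]
Then $\bS=\bG^{-k}r^n$, and logarithmic differentiation using \eqref{eq:P} gives
\[
 \xi\bG_\xi=-z\bG,\qquad \xi\bS_\xi=s\bS,\qquad \bV_\xi=r\bG.
\]
These relations imply \eqref{eq:profile}. By \eqref{eq:rate}, as $\xi\to0$ we have
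$\bG\to\bG_0:=(\kappa a^n)^{1/(1+k)}$, $\bS\to\bG_0/\kappa$ and
$\bV_\xi\to\bar U_0:=a\bG_0$, while $\bV$, $\bG_\xi$ and $\bS_\xi$ are $O(\xi)$. The
even extensions of $\bG$ and $\bS$ and the odd extension of $\bV$ are thus $C^1$ on
$\mathbb R$, and \eqref{eq:ansatz} solves \eqref{eq:pde}.

Since $z\to1/k$ as $\xi\to\infty$, we have $\bG=\xi^{-1/k+o(1)}$. Hence
\[
 \gamma(0,t)=\bG_0(1+t)^a,\qquad
 \gamma(x,t)=t^{\,c+o(1)}\quad\text{as }t\to\infty,\ x\ne0.
\]
As $c<a$, the strain localizes at the origin.

A translation in $\eta$ gives $\kappa$, and hence $\bG_0$, any positive value, and
$\lambda$ determines the ratio $\bar U_0/\bG_0=a$. Consequently, for a fixed material
with $0<n<m\le1$ and $n\le\frac12$, there is a focusing solution for every pair of
positive numbers $(\bG_0,\bar U_0)$ with
\[
 \frac{2-n}{1+m-n}<\frac{\bar U_0}{\bG_0}<\frac{2-n}{1-m+n}.
\]
This is the whole range identified in \cite{LT}, now with a bound on $n$ that does
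not depend on the pair.

\appendix
\section{The unstable manifold theorem}
Lemma~\ref{lem:minus} uses the following textbook statement; see
\cite[Section~2.7]{Pe}.

\begin{theorem}\label{thm:unstable}
Let $F$ be a smooth vector field on $\mathbb R^d$ with $F(x_*)=0$, and suppose that
$DF(x_*)$ has no eigenvalue on the imaginary axis. Let $E^u$ be the sum of the
generalized eigenspaces for the eigenvalues with positive real part. Then there is a
$C^1$ manifold through $x_*$, whose tangent space at $x_*$ is $E^u$, such that every
solution of $\dot x=F(x)$ starting on it exists for all $\eta\le0$ and tends to $x_*$
exponentially as $\eta\to-\infty$.
\end{theorem}

\end{document}
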